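# Size and path lengths of random tries: a local limit theorem for sources with arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Hwang proved a bivariate central limit theorem for the size and external path length of a trie built from a binary memoryless source. We prove a non-degenerate trivariate local limit theorem for the size and both path lengths, with Edgeworth expansions of every order in total variation. The source may have arbitrary memory and a countable alphabet. The Berry–Esseen rate is $\log n/\sqrt n$ over the whole class and $1/\sqrt n$ for Markov sources, and both rates are optimal. We also show that the linear covariance asymptotics stated by Fuchs and Hwang fail for a residual set of biases.

## 1. Setting and results

A *source* is a probability measure $\mu$ on infinite words over a finite or countable alphabet. Let $p_w$ be the probability of the prefix $w$, and put $p(a|w)=p_{wa}/p_w$. Words with $p_w=0$ are ignored. Let $\xi,\xi_1,\dots,\xi_n$ be independent keys with law $\mu$, and let $n_w$ count the $\xi_i$ with prefix $w$. The size, external path length and internal path length of the trie are
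$$S=\sum_w \mathbf 1_{n_w\ge2},\qquad K=\sum_w n_w\mathbf 1_{n_w\ge2},\qquad N=\sum_w|w|\,\mathbf 1_{n_w\ge2}.$$
Let $\rho_n$ be the correlation coefficient of $S$ and $K$.

### Previous results

For a fixed memoryless source, the following are known.

- Jacquet and Régnier [8] proved that $S$ and $K$ are each asymptotically normal. Zolotarev rates for recursions of this kind are studied in [12].
- Fuchs and Lee [7] proved that $(S,N)$ has a degenerate normal limit.
- Fuchs and Hwang [6] proved joint asymptotic normality of $(S,K)$ for binary sources, with asymptotic independence for biased bits. They give no rate.
- Janson [10] proved multivariate central limit theorems, with convergence of moments, for general additive functionals. He remarks that his method should apply to other sources under suitable conditions.

For binary Markov sources, Leckey, Neininger and Szpankowski [11] proved that $K$ is asymptotically normal. They note that no such theorem was known for dynamical sources, for which the means were found in [3].

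To my knowledge, the joint local limit theorem and the joint Berry–Esseen bound below are new even for memoryless sources. For general sources, so is the central limit theorem.

### The hypothesis

Fix $0<\delta\le1/3$. We assume only that, for every word $w$,
$$\sup_a p(a|w)\le1-\delta,\qquad \sum_a p(a|w)^{1-\delta}\le 1/\delta. \tag{H}$$
No stationarity or mixing is required. On a finite alphabet the second condition is automatic for small $\delta$.

For suitable $\delta$, (H) also holds whenever $p(a|w)\asymp p_a<1$ and $\sum_a p_a^s<\infty$ for some $s<1$. This is the usual bounded-distortion setting for dynamical sources with complete branches. For example, the continued fraction digits of a uniform number satisfy $p(a|w)\le\min(1/2,2/a^2)$, so (H) holds with $\delta=1/10$.

Unless stated otherwise, the constants $c,C>0$ and those implicit in $O$ and $\asymp$ depend only on $\delta$, and $n\ge n_0(\delta)$. **The source may therefore depend on $n$.**

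Write $\ell=\log n$, and let $x|k$ be the prefix of $x$ of length $k$. Put
$$D(x)=\min\{k:np_{x|k}\le1\},\qquad D=D(\xi),\qquad d=\lfloor \mathbb ED\rfloor,$$
$$\sigma^2=1+\operatorname{Var}D,\qquad \beta=1+\sigma^{-3}\,\mathbb E|D-\mathbb ED|^3 .$$
These quantities involve a single key. Since $D\le C\ell$, we have $\sigma,\beta\le C\ell$. Define
$$X=(S,\,K,\,N-dS)\in\mathbb Z^3,\qquad \Sigma=\operatorname{Cov}X,\qquad Y=\Sigma^{-1/2}(X-\mathbb EX).$$
The map $(S,K,N)\mapsto X$ is a bijection of $\mathbb Z^3$.

Let $\kappa_r$ denote the $r$th cumulant. Define polynomials $\Pi_j$ by the formal identity
$$\exp\Big(\sum_{r\ge3}\epsilon^{r-2}\frac{i^r\kappa_r(u\cdot Y)}{r!}\Big)=\sum_{j\ge0}\epsilon^j\Pi_j(u).$$
The Edgeworth density $\varphi_J$ is the function with Fourier transform $e^{-|u|^2/2}\sum_{j\le J}\Pi_j(u)$. In particular, $\varphi_0$ is the standard normal density on $\mathbb R^3$.

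**Theorem 1.** Assume (H).

**(a) Covariance.** For all $t\in\mathbb R^3$,
$$\operatorname{Var}(t\cdot X)\asymp n(t_1^2+\sigma^2t_2^2+\sigma^2t_3^2).$$

**(b) Local limit theorem and expansions.** For $z\in\mathbb Z^3$ put
$$e_J(z)=\mathbb P(X=z)-\frac{\varphi_J(\Sigma^{-1/2}(z-\mathbb EX))}{\sqrt{\det\Sigma}},$$
and let $\mathcal E_J=\sum_z|e_J(z)|+\sqrt{\det\Sigma}\,\sup_z|e_J(z)|$. Then
$$\mathcal E_0\le \frac{C\beta}{\sqrt n},\qquad \mathcal E_J\le \frac{C_J\,\ell^{C_J}}{n^{(J+1)/2}}\quad(J\ge1).$$

**(c) Berry–Esseen bound.** Let $\Delta_n=\sup_B|\mathbb P(Y\in B)-\int_B\varphi_0|$, the supremum being over convex sets. Then
$$c/\sqrt n\le\Delta_n\le C\beta/\sqrt n.$$
The supremum of $\Delta_n$ over all sources satisfying (H) has exact order $\log n/\sqrt n$.

**(d) Distance from independence.** Let $\Theta(\rho)$ be the total variation distance between the standard bivariate normal laws with correlations $\rho$ and $0$. Then
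$$d_{TV}\big(\mathcal L(S,K),\,\mathcal L(S)\otimes\mathcal L(K)\big)=\Theta(\rho_n)+O(\beta/\sqrt n),$$
and $\Theta(\rho)\sim|\rho|/\pi$ as $\rho\to0$.

**Theorem 2.** Let $\mu$ be an irreducible Markov source on at most $1/\delta$ letters, whose nonzero initial and transition probabilities lie in $[\delta,1-\delta]$. Let $v^2=\lim_k k^{-1}\operatorname{Var}(\log p_{\xi|k})$.

**(a)** We have $\sigma^2\asymp1+v^2\log n$ and $\beta\le C$. Hence $\mathcal E_0=O(n^{-1/2})$ and $\Delta_n\asymp n^{-1/2}$, uniformly over these sources.

**(b)** For a fixed source with $v>0$, we have $\rho_n\to0$. Hence $S$ and $K$ are asymptotically independent in total variation.

For independent bits with $\mathbb P(1)=p=1-q$, we have $v^2=pq\log^2(p/q)$. Thus part (a) holds uniformly across the transition between the two cases of [6]. The variance of $K$ changes order at $|p-\frac12|\asymp(\log n)^{-1/2}$.

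**Theorem 3.** Consider independent bits with $\mathbb P(1)=p$, and let $h=-p\log p-q\log q$.

**(a)** Uniformly for $p$ in compact subsets of $(0,1)$,
$$\operatorname{Cov}(S,K)=\frac{pq\log(p/q)}{h}\,\frac{\partial}{\partial p}\mathbb E_pS+O(n).$$

**(b)** For every positive sequence $\varepsilon_n\to0$, the set of $p$ with $\rho_n(p)=O(\varepsilon_n)$ is meagre. Here the implied constant may depend on $p$. In particular,
$$\limsup_{n\to\infty}|\operatorname{Cov}(S,K)|/n=\infty$$
for all $p$ outside a meagre set.

Theorem A of [6] asserts that $\operatorname{Cov}(S,K)/n$ is asymptotically constant whenever $\log p/\log q$ is irrational. Theorem 3 shows that this cannot hold for all such $p$. It says nothing against their formula for rational ratios or for Lebesgue-typical $p$. Their conclusion that $\rho_n\to0$ for $p\ne\frac12$ is true, by Theorem 2. For the influence of the arithmetic of $\log p/\log q$ on error terms in the means, see [5].

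## 2. Preliminaries

For an infinite word $x$, put $\lambda_k=np_{x|k}$. By (H), $\lambda_{k+1}\le(1-\delta)\lambda_k$, so
$$\min(\lambda_k,\lambda_k^{-1})\le(1-\delta)^{|k-D(x)|-1}.$$
Consequently, for every $\alpha>0$,
$$\sum_{k\ge0}(1+|k-D(x)|)^2\min(\lambda_k,\lambda_k^{-1})^\alpha\le C_\alpha. \tag{1}$$
If $\nu$ is binomial with $n-1$ or $n-2$ trials and success probability $\lambda/n$, then
$$\mathbb P(\nu\ge1)\le\lambda,\qquad \mathbb P(\nu\le1)\le(1+\lambda)e^{-\lambda/2}\le Ce^{-\lambda/3}. \tag{2}$$
Also,
$$\mathbb P(\text{two keys share a prefix of length }k)\le n^2(1-\delta)^k, \tag{3}$$
so $X$ has moments of all orders.

We use the Azuma and McDiarmid inequalities. We also use the Efron–Stein inequality in the form $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$, valid whenever $F_i$ does not depend on $\xi_i$.

## 3. A zero-free lemma

The following lemma replaces Poissonization and requires no tree structure. Proving non-vanishing by an induction that controls angles is Barvinok's method [1]. The hypothesis (4) is what adapts it to occupancy counts.

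**Lemma 4.** Let $\xi_1,\dots,\xi_n$ be independent random elements with arbitrary laws. Let $w$ range over a countable family of measurable sets, and put $n_w=\#\{i:\xi_i\in w\}$. For complex coefficients define
$$F=\sum_w\big(a_wn_w+b_w\mathbf 1_{n_w\ge1}+c_w\mathbf 1_{n_w\ge2}\big),\qquad \|F\|_*=\sup_x\sum_{w\ni x}(|a_w|+|b_w|+|c_w|).$$
On the disc $|\zeta|\,\|F\|_*\le1/4$, the function $\mathbb Ee^{\zeta F}$ has no zeros and $|\log\mathbb Ee^{\zeta F}|\le2n$. Hence
$$|\kappa_r(F)|\le 2n\,r!\,(4\|F\|_*)^r\qquad(r\ge1).$$

*Proof.* We prove the following by induction on $n$. For all laws, all $F$ with $\|F\|_*\le1/4$, and all measurable $B$,
$$\mathbb Ee^F\ne0,\qquad |\mathbb Ee^F|\ge|\mathbb E[e^F;n_B=0]|+\tfrac12|\mathbb E[e^F;n_B=1]|. \tag{4}$$
The case $n=0$ is trivial.

Fix $i$, and let primes denote quantities computed without $\xi_i$. When $\xi_i=x$ we have $F=F'+A_x$, where
$$A_x=\sum_{w\ni x}\big(a_w+b_w\mathbf 1_{n'_w=0}+c_w\mathbf 1_{n'_w=1}\big).$$
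For $0\le s\le1$, the variable $F'+sA_x$ is a constant plus a functional of the same form in $n-1$ points. Its coefficients for $w\ni x$ are
$$a_w,\qquad (1-s)b_w+sc_w,\qquad (1-s)c_w,$$
and the others are unchanged. Its norm is therefore at most $1/4$. By induction, $\mathbb Ee^{F'+sA_x}\neq0$ and
$$\Big|\frac{d}{ds}\log\mathbb Ee^{F'+sA_x}\Big|\le\sum_{w\ni x}(|a_w|+|b_w|+2|c_w|)\le\frac12 .$$
Thus
$$\mathbb E[e^F\mid\xi_i=x]=e^{\theta(x)}\,\mathbb Ee^{F'},\qquad|\theta(x)|\le\tfrac12. \tag{5}$$
All these numbers lie in a sector of angle $1$, and $\cos1>1/2$. Hence $\mathbb Ee^F\ne0$. Projecting on the direction of $\mathbb E[e^F;\xi_i\notin B]$ gives
$$|\mathbb Ee^F|\ge|\mathbb E[e^F;\xi_i\notin B]|+\tfrac12|\mathbb E[e^F;\xi_i\in B]|. \tag{6}$$

The laws are arbitrary, so (6) remains true when the other points are restricted to prescribed sets. Put $z_i=|\mathbb E[e^F;\xi_1,\dots,\xi_i\notin B]|$. Apply (6) at index $i$, and then at $i+1,\dots,n$, to get
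$$z_{i-1}\ge z_i+\tfrac12\big|\mathbb E[e^F;\ \xi_i\in B,\ \xi_j\notin B\text{ for all }j\ne i]\big|.$$
Summing over $i$ proves (4).

By (5), $|\mathbb Ee^{\zeta F}/\mathbb Ee^{\zeta F'}-1|\le e^{1/2}-1<2/3$ on the stated disc. The principal logarithm of this ratio is analytic in $\zeta$ and has modulus less than $2$. Removing the points one at a time gives the bound $2n$. Cauchy's estimate gives the cumulant bound. ∎

## 4. Second and third cumulants

Applied to tries, Lemma 4 loses powers of $\log n$. We need the second and third cumulants without that loss.

For $t\in\mathbb R^3$ define
$$L(x)=t_2(D(x)-\mathbb ED),\qquad V(x)=|t_1|+|t_2|+|t_3|(\sigma+|D(x)-d|),$$
and put $W=V+|L|$. Expectations of these functions are taken at $x=\xi$. Note that $\mathbb EV\le3\inf V$.

**Lemma 5.** We have
$$\operatorname{Var}\Big(t\cdot X-t_2\sum_iD(\xi_i)\Big)\le Cn(t_1^2+t_2^2+\sigma^2t_3^2), \tag{7}$$
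$$|\kappa_3(t\cdot X)-n\,\mathbb EL^3|\le Cn\,\mathbb E[VW^2]. \tag{8}$$

*Proof.* Put $\alpha_k=t_1+t_3(k-d)$. Then $|\alpha_k|+|t_2|\le V(x)(1+|k-D(x)|)$ for every $x$. Keeping $n$, $D$ and $d$ fixed, define for any finite set $\eta$ of keys
$$F(\eta)=\sum_w(\alpha_{|w|}+t_2n_w(\eta))\mathbf 1_{n_w(\eta)\ge2}-t_2|\eta|\,\mathbb ED .$$
On the full sample, $F$ equals $t\cdot X$ up to a constant.

*First differences.* Let $\eta$ consist of $n-1$ or $n-2$ independent keys, of which $\nu_k$ have prefix $x|k$. Then $F(\eta\cup\{x\})-F(\eta)=L(x)+R(x)$, where
$$R(x)=\sum_k\Big[(\alpha_k+t_2)\mathbf 1_{\nu_k=1}+t_2(\mathbf 1_{\nu_k\ge1}-\mathbf 1_{\lambda_k>1})\Big].$$
By (2), both parts of the $k$th term vanish outside an event of probability at most $C\min(\lambda_k,\lambda_k^{-1})$. Minkowski's inequality and (1) give
$$\|R(x)\|_3\le CV(x). \tag{9}$$
Efron–Stein, applied to $F-\sum_iL(\xi_i)$, now proves (7).

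*Second differences.* The mixed difference of $F$ on adding $x$ and $y$ involves only common prefixes $w$ of $x$ and $y$ with $n_w(\eta)\le1$. By (2), its $L^3$ norm is at most the symmetric function
$$b(x,y)=C\sum_{w\text{ common prefix of }x,y}(|\alpha_{|w|}|+|t_2|)\,e^{-np_w/9}.$$
A random $y$ has prefix $x|k$ with probability $\lambda_k/n$. So Minkowski's inequality and (1) give
$$\int b(x,y)^r\,\mu(dy)\le CV(x)^r/n\qquad(r=1,2). \tag{10}$$

*Martingale expansion.* Let $\mathcal F_i$ be generated by $\xi_1,\dots,\xi_i$. Let $\mathbb E_i$ denote integration over $\xi_i$, and let superscripts denote deleted keys. The martingale differences of $F$ are
$$M_i=(1-\mathbb E_i)\,\mathbb E[F-F^i\mid\mathcal F_i],$$
and
$$\kappa_3(F)=\sum_i\mathbb EM_i^3+3\sum_{i<j}\mathbb E[M_iM_j^2].$$
Given $\xi_i=x$, the $L^3$ norm of $M_i-L(x)$ is at most $CV(x)$, by (9) and Jensen's inequality. Therefore $|\mathbb EM_i^3-\mathbb EL^3|\le C\,\mathbb E[VW^2]$.

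For $i<j$, write $M_j=M'+M''$, where
$$M'=(1-\mathbb E_j)\mathbb E[F^i-F^{ij}\mid\mathcal F_j],\qquad M''=(1-\mathbb E_j)\mathbb E[F-F^i-F^j+F^{ij}\mid\mathcal F_j].$$
Since $M'$ does not depend on $\xi_i$, we have $\mathbb E[M_iM'^2]=0$. Given $\xi_i=x$ and $\xi_j=y$, the $L^3$ norms of $M_i$, $M'$ and $M''$ are at most
$$CW(x),\qquad CW(y),\qquad \bar b(x,y):=b(x,y)+CV(x)/n,$$
respectively. Hölder's inequality yields
$$|\mathbb E[M_iM_j^2]|\le C\iint W(x)\big(W(y)\,\bar b+\bar b^2\big)\,\mu(dx)\mu(dy).$$
By (10) and the symmetry of $b$,
$$\iint W(x)W(y)\,b\le\iint W(x)^2\,b\le \frac Cn\mathbb E[VW^2],\qquad \iint W(x)\,\bar b^2\le\frac Cn\mathbb E[VW^2].$$
The remaining term is $Cn^{-1}\mathbb E[VW]\,\mathbb EW$. Since $\mathbb EV\le3\inf V$, Cauchy–Schwarz gives, for $t\ne0$,
$$\mathbb E[VW]\,\mathbb EW\le3(\mathbb E[VW])^2/\mathbb EV\le3\,\mathbb E[VW^2].$$
Summing over $i<j$ proves (8). ∎

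## 5. Non-degeneracy

**Lemma 6.** We have
$$\operatorname{Var}(t\cdot X)\ge cn(t_1^2+t_2^2+\sigma^2t_3^2)\qquad(t\in\mathbb R^3), \tag{11}$$
$$|\mathbb Ee^{it\cdot X}|\le e^{-cn|t|^2/\ell^2}+e^{-cn}\qquad(t\in[-\pi,\pi]^3). \tag{12}$$

*Proof.* We find many disjoint subtries with three keys, and condition on everything else.

*Step 1: many small cylinders.* Let $\Lambda$ be a large constant. Let $\mathcal G$ be the set of words $w$ with $1<np_w\le\Lambda$ whose parent $w'$ satisfies $np_{w'}>\Lambda$. No word of $\mathcal G$ is a prefix of another, and all have length at most $C\ell$.

Suppose that $Q\ge0$ satisfies $Q(k)\le(1+|k-j|)^2Q(j)$ for all $j,k\ge0$. We claim that
$$\sum_{w\in\mathcal G}Q(|w|)\ge cn\,\mathbb EQ(D). \tag{13}$$

Let $\mathcal B$ be the event that $\xi$ has no prefix in $\mathcal G$. On $\mathcal B$ there is a $k$ with $\lambda_k>\Lambda$ and $\lambda_{k+1}\le1$, and then $D=k+1$. By (H),
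$$\mathbb P(\lambda_{k+1}\le1\mid \xi|k)\le\lambda_k^{-\delta}/\delta.$$
Using (1) with $\alpha=\delta/2$, we obtain
$$\mathbb E[Q(D);\mathcal B]\le\delta^{-1}\,\mathbb E\sum_k\mathbf 1_{\lambda_k>\Lambda}\lambda_k^{-\delta}Q(k+1)\le C\Lambda^{-\delta/2}\,\mathbb EQ(D).$$
Fix $\Lambda=\Lambda(\delta)$ so that $C\Lambda^{-\delta/2}\le1/2$. If $\xi$ has a prefix $w\in\mathcal G$, then $0\le D-|w|\le C$. Hence
$$\tfrac12\mathbb EQ(D)\le C\sum_{w\in\mathcal G}p_wQ(|w|).$$
Since $p_w\le\Lambda/n$, this proves (13).

Taking $Q=1$ gives $|\mathcal G|\ge cn$. Put $\mathcal G_3=\{w\in\mathcal G:n_w=3\}$. Each $w\in\mathcal G$ belongs to $\mathcal G_3$ with probability at least $c$. Changing one key changes $|\mathcal G_3|$ by at most $2$. By McDiarmid's inequality, $|\mathcal G_3|\ge cn$ with probability at least $1-e^{-cn}$.

*Step 2: conditioning.* For every key having a prefix in $\mathcal G_3$, reveal only that prefix. Reveal all other keys completely. The subtries rooted at the words $w\in\mathcal G_3$ are then conditionally independent.

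Let $Z_w$ be the vector $(S,K,N)$ of the subtrie at $w$, with depths measured from $w$. Put $t^{(k)}=(t_1+(k-d)t_3,\,t_2,\,t_3)$. Then
$$t\cdot X=\text{(a revealed quantity)}+\sum_{w\in\mathcal G_3}t^{(|w|)}\cdot Z_w .$$

At any node, the second largest conditional letter probability $p_*$ satisfies $\delta p_*^{-\delta}\le1/\delta$, by (H). So every node has two children of conditional probability at least $\delta^{2/\delta}$.

The internal nodes of a three-key trie may form a chain of $i$ nodes containing three keys, followed by $j$ nodes containing two. Take $(i,j)=(1,1),(1,2),(2,1),(1,3)$. This shows that $Z_w$ takes each of the values
$$(2,5,1),\quad(3,7,3),\quad(3,8,3),\quad(4,9,6)$$
with probability at least $c$. Their differences include $(1,2,2)$, $(0,1,0)$ and $(1,2,3)$, which form a basis of $\mathbb Z^3$. Comparing $Z_w$ with an independent copy gives, for all $u\in\mathbb R^3$,
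$$\operatorname{Var}(u\cdot Z_w)\ge c|u|^2,\qquad|\mathbb Ee^{iu\cdot Z_w}|\le\exp\big(-c\operatorname{dist}(u,2\pi\mathbb Z^3)^2\big).$$

*Step 3: conclusion.* The function $Q(k)=|t^{(k)}|^2$ is admissible in (13). The conditional variance formula gives
$$\operatorname{Var}(t\cdot X)\ge cn\,\mathbb EQ(D)=cn\big[(t_1+(\mathbb ED-d)t_3)^2+t_2^2+\sigma^2t_3^2\big].$$
Since $0\le\mathbb ED-d<1\le\sigma$, this proves (11).

If $t\in[-\pi,\pi]^3$ and $k\le C\ell$, then $\operatorname{dist}(t^{(k)},2\pi\mathbb Z^3)\ge c|t|/\ell$. Multiplying the conditional characteristic functions proves (12). ∎

## 6. Proof of Theorem 1

### Part (a)

The upper bound follows from (7).

Write $\operatorname{sd}$ for standard deviation. By (7), $\operatorname{sd}(K)\ge\sqrt n(\sigma-C)$. By (11), $\operatorname{sd}(K)\ge c\sqrt n$. Together these give $\operatorname{sd}(K)\ge c\sigma\sqrt n$. Using (7) again,
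$$\operatorname{sd}(t\cdot X)\ge\sqrt n\,\big(c\sigma|t_2|-C|t_1|-C\sigma|t_3|\big).$$
A suitable convex combination of this inequality and the square root of (11) gives the lower bound.

We record a consequence. If $|u|=1$ and $t=\Sigma^{-1/2}u$, then $|t_1|+\sigma|t_2|+\sigma|t_3|\le C/\sqrt n$. Hence $W\le Cn^{-1/2}(1+|D-\mathbb ED|/\sigma)$, and (8) gives
$$|\kappa_3(u\cdot Y)|\le C\beta/\sqrt n\qquad(|u|=1). \tag{14}$$

### Part (b)

Here constants may depend on $J$. Call a quantity *negligible* if it is $O_A(n^{-A})$ for every $A$.

Define $X^*$ by restricting the sums defining $X$ to $|w|<\ell^2$. Put $Y^*=\Sigma^{-1/2}(X^*-\mathbb EX)$. By (3), for every fixed $r$,
$$\|X-X^*\|_r\le C\sum_{k\ge\ell^2}n(k+\ell)\big(n^2(1-\delta)^k\big)^{1/r},$$
which is negligible. All fixed moments are polynomially bounded in $n$. So the cumulants of $Y$ and $Y^*$ of any fixed order differ negligibly.

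Since $k\mathbf 1_{k\ge2}=k-\mathbf 1_{k\ge1}+\mathbf 1_{k\ge2}$, Lemma 4 applies to $t\cdot X^*$, with $\|t\cdot X^*\|_*\le C\ell^4|t|$. As $\Sigma\ge cnI$, for $u\in\mathbb C^3$ we get
$$|\kappa_r(u\cdot Y^*)|/r!\le2n\,(C\ell^4|u|/\sqrt n)^r\qquad(r\ge2).$$
Put $\epsilon=\ell^{21}/\sqrt n$. For $|u|\le\ell^3$, Lemma 4 therefore gives
$$\log\mathbb Ee^{u\cdot Y^*}=\frac{u\cdot u}2+\sum_{r=3}^{J+2}\frac{\kappa_r(u\cdot Y)}{r!}+O(\epsilon^{J+1}), \tag{15}$$
and the term of index $r$ is $O(\epsilon^{r-2})$. Exponentiating at imaginary arguments, we obtain
$$\mathbb Ee^{iu\cdot Y}=e^{-|u|^2/2}\sum_{j\le J}\Pi_j(u)+O(\epsilon^{J+1})\qquad(u\in\mathbb R^3,\ |u|\le\ell^3). \tag{16}$$
The same cumulant bounds show that the coefficients of the $\Pi_j$ are bounded. Hence
$$|\varphi_J(y)|+|\nabla\varphi_J(y)|\le Ce^{-|y|^2/4}. \tag{17}$$

For $z\in\mathbb Z^3$ put $y_z=\Sigma^{-1/2}(z-\mathbb EX)$. Fourier inversion reads
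$$\sqrt{\det\Sigma}\;\mathbb P(X=z)=(2\pi)^{-3}\int_{\Sigma^{1/2}[-\pi,\pi]^3}e^{-iu\cdot y_z}\,\mathbb Ee^{iu\cdot Y}\,du .$$
The domain has polynomial volume and contains the ball $|u|\le\ell^3$. By (a), $t=\Sigma^{-1/2}u$ satisfies $|u|^2\le Cn\ell^2|t|^2$. Outside the ball we thus have $n|t|^2/\ell^2\ge c\ell^2$, so this part of the integral is negligible by (12). The corresponding tail of the Fourier integral of $\varphi_J$ is also negligible. By (16),
$$\sqrt{\det\Sigma}\,\sup_z|e_J(z)|\le C\ell^9\epsilon^{J+1}.$$

The cells $y_z+\Sigma^{-1/2}[-\frac12,\frac12)^3$ tile $\mathbb R^3$. Each has volume $(\det\Sigma)^{-1/2}$ and diameter $O(n^{-1/2})$. So at most $C\ell^6\sqrt{\det\Sigma}$ points $z$ satisfy $|y_z|\le\ell^2$.

The other points contribute negligibly to $\sum_z|e_J(z)|$. For the Edgeworth term this follows from (17). For the probabilities, (15) gives $\mathbb Ee^{\pm Y_j^*}\le C$, so $\mathbb P(|Y|>\ell^2)$ is negligible. Therefore
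$$\mathcal E_J\le C\ell^{15}\epsilon^{J+1}.$$

Finally, (14) and polarization give $|\varphi_1(y)-\varphi_0(y)|\le C\beta n^{-1/2}e^{-|y|^2/4}$. Hence
$$\mathcal E_0\le\mathcal E_1+C\beta/\sqrt n\le C\beta/\sqrt n.$$

### Part (c)

Let $U$ be uniform on $[-\frac12,\frac12)^3$ and independent of the keys. Let $f$ be the density of $Y+\Sigma^{-1/2}U$. By (b) and (17),
$$\|f-\varphi_1\|_1\le C/\sqrt n,\qquad\|f-\varphi_0\|_1\le C\beta/\sqrt n. \tag{18}$$
The added noise has length $O(n^{-1/2})$. The $r$-neighbourhood of the boundary of a convex set in $\mathbb R^3$ has standard Gaussian measure $O(r)$, uniformly in the set [2, §3]. This proves the upper bound.

Since $\operatorname{Var}S\le Cn$, the integer variable $S$ has an atom of mass at least $c/\sqrt n$. The corresponding plane is convex and has Gaussian measure zero. This proves the lower bound.

It remains to find, for each large $n$, a source with $\Delta_n\ge c\ell/\sqrt n$. Choose $m$ with $2^m\asymp\ell^2$. Use fair independent bits, except that after the initial prefix $0^m$ all further bits are independent with $\mathbb P(1)=1/3$. This source satisfies (H).

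Off that prefix, $D=d_0:=\lceil\log_2n\rceil$. Conditionally on it, the law of large numbers gives
$$\frac{D-d_0}{\ell}\to a:=\frac1{h(1/3)}-\frac1{\log2}>0$$
in probability, where $h(1/3)$ is the entropy of a biased bit. This ratio is bounded, so
$$\mathbb E(D-d_0)^r\sim2^{-m}(a\ell)^r\qquad(r=1,2,3).$$
It follows that $\sigma\asymp1$ and $\mathbb E(D-\mathbb ED)^3\asymp\ell$. By (a) and (8), $\operatorname{Var}K\asymp n$ and $\kappa_3(K)\asymp n\ell$.

Write $(K-\mathbb EK)/\operatorname{sd}(K)=u\cdot Y$ with $|u|=1$. Integrating the first estimate of (18) over half-spaces gives
$$\mathbb P(u\cdot Y\le0)=\frac12+\frac{\kappa_3(u\cdot Y)}{6\sqrt{2\pi}}+O(n^{-1/2}).$$
Hence $\Delta_n\ge c\ell/\sqrt n$.

### Part (d)

Adding $(U_1,U_2)$ preserves total variation distances between laws on $\mathbb Z^2$, and it preserves product structure. By (18), $(S+U_1,K+U_2)$ is within $C\beta/\sqrt n$ in total variation of the normal law with the mean and covariance of $(S,K)$. The same holds for each marginal. The triangle inequality gives the formula.

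The derivative in $\rho$ of the bivariate normal density at $\rho=0$ is $xy\,e^{-(x^2+y^2)/2}/(2\pi)$. Its $L^1$ norm is $2/\pi$, so $\Theta(\rho)\sim|\rho|/\pi$. ∎

## 7. Proof of Theorem 2

These sources satisfy (H). Let $P$ be the transition matrix, $\pi$ its stationary law, and $h\asymp1$ its entropy rate. Write $\xi=a_1a_2\cdots$ and $I_k=-\log p_{\xi|k}$.

### Part (a)

Expected hitting times of letters are at most $C$. So the Poisson equation
$$g(a)-\sum_bP_{ab}\,g(b)=-\sum_bP_{ab}\log P_{ab}-h$$
has a solution with $|g|\le C$. For allowed transitions put
$$\gamma(a,b)=-\log P_{ab}-h+g(b)-g(a).$$
Then $M_k=\sum_{j=2}^k\gamma(a_{j-1},a_j)$ is a martingale, and $I_k=hk+M_k+O(1)$. It follows that
$$v^2=\sum_{a,b}\pi_aP_{ab}\gamma(a,b)^2\asymp\max\gamma^2.$$

The stopping time $D$ satisfies $c\ell\le D\le C\ell$ and $I_D=\ell+O(1)$. Hence
$$hD=\ell-M_D+O(1),\qquad\mathbb EM_D=0. \tag{19}$$
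Azuma's inequality gives $\|M_D\|_3\le Cv\sqrt\ell$.

From any state, each allowed transition occurs within a bounded number of steps with probability at least $c$. Therefore
$$\mathbb EM_D^2\ge\mathbb EM_{\lfloor c\ell\rfloor}^2\ge cv^2\ell.$$
By (19), $\sigma\asymp1+v\sqrt\ell$ and $\|D-\mathbb ED\|_3\le C\sigma$. This proves (a).

### Part (b)

The source is now fixed. We use renewal theory, as Janson [9] does for trie expectations. By (a), it suffices to prove $\operatorname{Cov}(S,K)=o(n\sqrt\ell)$.

The expected increase in size when $x$ is inserted among $n-1$ keys is
$$s(x)=\sum_k(n-1)p_{x|k}(1-p_{x|k})^{n-2}.$$
It is bounded, by (1) and (2). By (7), Cauchy–Schwarz and (19),
$$\begin{aligned}\operatorname{Cov}(S,K)&=n\operatorname{Cov}(S,D(\xi_1))+O(n)\\&=n\operatorname{Cov}(s(\xi),D)+O(n)=-\frac nh\,\mathbb E[s(\xi)M_D]+O(n).\end{aligned}$$

Put $\psi(r)=\exp(r-e^r)$ and $\tilde s=\sum_{k\ge0}\psi(\ell-I_k)$. Then $s(\xi)-\tilde s\to0$ uniformly. Indeed, for fixed $A$ the boundedly many terms with $1/A\le\lambda_k\le A$ agree in the limit. The remaining terms of both sums total $O(1/A)$. So we must show that
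$$\mathbb E[\tilde sM_D]=o(\sqrt\ell).$$

Fix a letter $o$. Let $T_0$ be the first $k$ with $a_k=o$. Let $T$ be the first $k$ with $a_k=o$ and $I_k\ge\ell-\sqrt\ell$. Waiting times for $o$ have exponential tails, and the increments of $I_k$ lie in $[c,C]$. Thus $\mathbb E|T-D|=O(\sqrt\ell)$, and $\ell-I_T\to\infty$ in probability. Orthogonality of martingale increments gives
$$\|M_T-M_D\|_2=O(\ell^{1/4}). \tag{20}$$

Start the chain at $o$. Let $I'_k$ be minus the log-probability of its first $k$ transitions, and let $\tau$ be its first return time. Put
$$G(r)=\mathbb E\sum_{k\ge1}\psi(r-I_k'),\qquad G_0(r)=\mathbb E\sum_{k=1}^{\tau}\psi(r-I'_k).$$
Then
$$G(r)=\sum_{j\ge0}\mathbb E\,G_0(r-Z_1-\dots-Z_j),$$
where the $Z_j$ are independent copies of the positive integrable variable $I'_\tau$.

The function $G_0$ is continuous and $O(e^{-c|r|})$, so it is directly Riemann integrable. The key renewal theorem [4, Ch. XI] gives $G(r)=G_\infty(r)+o(1)$ as $r\to\infty$. Here $G_\infty$ is constant if $Z_1$ is non-arithmetic. Otherwise it is bounded and periodic, with the span of $Z_1$ as a period.

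The difference $I_T-I_{T_0}$ is a sum over complete excursions from $o$. So in both cases $G_\infty(\ell-I_T)=G_\infty(\ell-I_{T_0})$. Also $\sum_{k\le T}\psi(\ell-I_k)\le Ce^{-(\ell-I_T)}$. By the strong Markov property,
$$\mathbb E[\tilde s\mid a_1,\dots,a_T]-G_\infty(\ell-I_{T_0})\to0$$
in probability, and hence in $L^2$ by boundedness. Since $\|M_T\|_2=O(\sqrt\ell)$, optional stopping gives
$$\mathbb E[\tilde sM_T]=\mathbb E[G_\infty(\ell-I_{T_0})M_{T_0}]+o(\sqrt\ell)=o(\sqrt\ell).$$
Together with (20), this proves $\rho_n\to0$. Theorem 1(d) gives the last assertion. ∎

## 8. Proof of Theorem 3

### Part (a)

Let $w_i$ be the leaf of key $i$, that is, its shortest prefix shared with no other key. These words have total length $K$. Let $K_1$ be their total number of ones. A given labelled trie has probability $p^{K_1}q^{K-K_1}$, whose logarithmic derivative in $p$ is $(K_1-pK)/(pq)$.

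There are finitely many labelled tries of each height. By (3), the series for moments of $(S,K)$ and their termwise derivatives converge locally uniformly in $p$. So these moments are continuously differentiable in $p$. Moreover $\mathbb E(K_1-pK)=0$, and
$$\operatorname{Cov}(S,K_1-pK)=pq\,\partial_p\mathbb E_pS.$$

Put $\mathcal I=-\sum_i\log p_{w_i}$. Direct calculation gives $hK=\mathcal I+(K_1-pK)\log(p/q)$. We obtain the exact identity
$$h\operatorname{Cov}(S,K)=pq\log(p/q)\,\partial_p\mathbb E_pS+\operatorname{Cov}(S,\mathcal I).$$
Since $\operatorname{Var}S=O(n)$, it remains to prove $\operatorname{Var}\mathcal I=O(n)$.

Insert a key $x$ among $n-1$ others. Its leaf has depth $\sum_k\mathbf 1_{\nu_k\ge1}$. As in (9), this differs from $D(x)$ by $O(1)$ in $L^2$. Its contribution to $\mathcal I$ is therefore $\ell+O(1)$ in $L^2$.

At most one old leaf moves. It descends by $\sum_k\mathbf 1_{\nu_k=1}$ levels, which is also $O(1)$ in $L^2$. Thus $\|\mathcal I-\mathcal I^i-\ell\|_2\le C$, where $\mathcal I^i$ is computed without key $i$. Efron–Stein completes the proof.

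### Part (b)

Write $S_n$ for the size with $n$ keys. The sets
$$E_j=\{p\in(0,1):|\rho_n(p)|\le j\varepsilon_n\text{ for all }n\ge2\}$$
are closed in $(0,1)$, and their union is the set in question. We show that each has empty interior.

Suppose instead that some $E_j$ contains a compact interval $I$ of positive length. By Theorems 1(a) and 2(a), $\operatorname{Cov}(S,K)=o(n\sqrt{\log n})$ uniformly on $I$. We may assume that $\frac12\notin I$. Part (a) then gives
$$A_n:=\sup_{p\in I}|\partial_p\mathbb E_pS_n|=o(n\sqrt{\log n}),\qquad A_0=A_1=0.$$
Hence $A(z)=e^{-z}\sum_nA_nz^n/n!$ is $O(z^2)$ at $0$ and $o(z\sqrt{\log z})$ at $\infty$.

Consider the Poissonized mean
$$f_p(z)=e^{-z}\sum_n\mathbb E_pS_n\frac{z^n}{n!}=\sum_w\big(1-(1+zp_w)e^{-zp_w}\big).$$
Termwise integration gives its classical Mellin transform: for $1<\Re s<2$,
$$f_p^*(s):=\int_0^\infty f_p(z)z^{-s-1}\,dz=\frac{\Gamma(2-s)}{s\,(1-p^s-q^s)}.$$
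For $p,p'\in I$ and $\Re s=1+\eta$ with $\eta\downarrow0$, we have
$$|f_p^*(s)-f_{p'}^*(s)|\le|p-p'|\int_0^\infty A(z)z^{-2-\eta}\,dz=|p-p'|\cdot o(\eta^{-3/2}). \tag{21}$$

The function $\log p/\log q$ is continuous and strictly monotone. So it is rational at some interior point $p_0$ of $I$. Choose $\omega>0$ with $p_0^{i\omega}=q_0^{i\omega}=1$, and put $s_0=1+i\omega$. At $(p_0,s_0)$, the function $\Psi(p,s)=1-p^s-q^s$ satisfies
$$\Psi=0,\qquad\partial_p\Psi=0,\qquad\partial_s\Psi=h(p_0),\qquad\partial_p^2\Psi=\frac{\omega^2-i\omega}{p_0q_0}.$$
By Taylor's formula, for $x\in\{0,1\}$,
$$\lim_{\eta\downarrow0}\ \eta\,f^*_{p_0+x\sqrt\eta}(s_0+\eta)=\frac{\Gamma(2-s_0)}{s_0}\Big(h(p_0)+x^2\,\frac{\omega^2-i\omega}{2p_0q_0}\Big)^{-1}.$$
The two limits differ, because $\Gamma$ has no zeros. But by (21), the two expressions on the left differ by $\eta\cdot\sqrt\eta\cdot o(\eta^{-3/2})=o(1)$. This is a contradiction, so $\bigcup_jE_j$ is meagre.

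Finally, fix $p\ne\frac12$. By Theorems 1(a) and 2(a), $\operatorname{Cov}(S,K)=O(n)$ is equivalent to $\rho_n=O((\log n)^{-1/2})$. Taking $\varepsilon_n=(\log n)^{-1/2}$ proves the last assertion. ∎
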